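\documentclass[oneside,a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open problem}

\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}
\pagestyle{plain}
\title{Almost Cyclic Fundamental Groups in Positive Curvature
without an Upper Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 53C23}
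\keywords{Positive curvature, fundamental group, collapsing, bounded
covering geometry, Alexandrov space}

\begin{abstract}
Rong conjectured that the fundamental group of a closed positively
curved $n$-manifold has a cyclic subgroup of index bounded in terms of
$n$, and obtained a bound which also involves the pinching constant.
We remove the upper curvature bound from that theorem: it is enough
that $\sec\ge1$ and that the universal covers of balls of a fixed
radius do not collapse. Our bound depends on these data, so the full
conjecture is not proved. In even dimensions the same hypotheses imply
a lower volume bound, and hence finiteness of topological types.
\end{abstract}
\maketitle

\section*{Introduction}

The basic restrictions that positive curvature places on the
fundamental group are due to Bonnet--Myers and Synge.

\begin{theorem}
Let $M$ be a closed Riemannian $n$-manifold with $\sec(M)>0$. Then
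$\pi_1(M)$ is finite, and it has order at most two if $n$ is even.
\end{theorem}

In odd dimensions lens spaces realize all finite cyclic groups. Chern
asked whether every abelian subgroup of $\pi_1(M)$ is cyclic. Shankar
(\cite{Sh}) found examples containing $\mathbb Z_2^2$, and Bazaikin and
Grove--Shankar (\cite{Ba}, \cite{GSh}) found examples containing
$\mathbb Z_3^2$. Rong's almost cyclicity conjecture says that such
failures have bounded size.

\begin{problem}[{\cite{Ro1}}]\label{conj}
Is there a constant $w(n)$ such that the fundamental group of every
closed positively curved $n$-manifold has a cyclic subgroup of index at
most $w(n)$?
\end{problem}

Kapovitch--Petrunin--Tuschmann (\cite{KPT}) obtained a nilpotent
subgroup of bounded index. Mazur--Rong--Wang (\cite{MRW}) obtained an
abelian one when the universal cover is not collapsed. For cyclic
subgroups, the main result without a symmetry assumption is the
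following.

\begin{theorem}[{\cite{Ro1}}]\label{rong}
If $M$ is a closed $n$-manifold with $1\le\sec(M)\le\Lambda$, then
$\pi_1(M)$ has a cyclic subgroup of index at most $C(n,\Lambda)$.
\end{theorem}

Rong later showed that the index can be bounded in terms of $n$ alone
if, in addition, $\vol(M)$ is small in terms of $n$ and $\Lambda$
(\cite{Ro2}). One cannot make $\Lambda$ depend only on $n$ by changing
the metric, already for cyclic quotients of $S^2\times S^3$
(\cite{JL}).

We shall work with a lower curvature bound only. Fix $n\ge2$,
$0<\rho\le1$ and $v>0$. For $x\in M$, let $(\hat B_x,\hat x)$ be the
Riemannian universal cover of the open ball $(B(x,\rho),x)$. Denote by
$\M(n,\rho,v)$ the class of closed connected $n$-manifolds such that
\[
\sec(M)\ge1,\qquad \vol B(\hat x,\rho)\ge v\quad\text{for all }x\in M.
\]
The second condition is known as bounded covering geometry
(cf.\ \cite{HKRX}). It allows both $M$ and its universal cover to have
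arbitrarily small volume. By Cheeger--Fukaya--Gromov (\cite{CFG}), the
manifolds in Theorem \ref{rong} satisfy it with $\rho,v$ depending on
$n,\Lambda$. It also holds, however large the curvature, if the
universal cover of $M$ has a definite volume. Our main result is

\begin{theoremA}
If $M\in\M(n,\rho,v)$, then $\pi_1(M)$ has a cyclic subgroup of index
at most $C(n,\rho,v)$. In particular, $\pi_1(M)$ contains no
$\mathbb Z_q^2$ with $q>C(n,\rho,v)$.
\end{theoremA}

Theorem A contains Theorem \ref{rong}. It falls short of Open problem
\ref{conj}, since the constant depends on $\rho$ and $v$. It does show
that along any sequence of counterexamples, normalized by $\sec\ge1$,
the local universal covers have to collapse as well.

The proof has two further consequences. The first removes the upper
curvature bound from the finiteness theorem for even-dimensional
pinched manifolds (cf.\ \cite{We}), whose proof uses Klingenberg's
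injectivity radius estimate.

\begin{corollary}\label{even}
If $n$ is even, then $\vol(M)\ge c(n,\rho,v)>0$ for all
$M\in\M(n,\rho,v)$, and this class contains only finitely many
homeomorphism types.
\end{corollary}

\begin{corollary}\label{odd}
If $n$ is odd, then every Gromov--Hausdorff limit of manifolds in
$\M(n,\rho,v)$ has dimension at least $(n-1)/2$.
\end{corollary}

Let us describe the proof. Write $\Gamma_x$ for the deck group of
$\hat B_x$, and $\Gamma_x(\varepsilon)$ for the subgroup generated by
the elements which move $\hat x$ by at most $\varepsilon$. For every
$x$, the image of $\Gamma_x(\varepsilon)$ has bounded index in
$\pi_1(M)$. So the problem is to find one good point.

\begin{keylemma}\label{key}
There is $\varepsilon=\varepsilon(n,\rho,v)\in(0,\rho)$ such that every
$M\in\M(n,\rho,v)$ has a point $x$ at which $\Gamma_x(\varepsilon)$ is
cyclic, and even trivial if $n$ is even.
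\end{keylemma}

For pinched metrics one can smooth the metric, make it invariant under
a torus action while keeping the curvature positive, and then find a
circle orbit. No such approximation is available here. We pass instead
to a limit of the local covers. This is an $n$-dimensional space with
curvature $\ge1$ in the sense of Alexandrov, and the deck
transformations converge to a nilpotent Lie algebra $\g$ of local
isometric flows on it. The Bonnet--Myers theorem, applied to a space of
bases of $\g$, shows that $\g$ is abelian. Petrunin's form of Synge's
argument, applied to generic flows in $\g$, then gives an orbit of
dimension at most one. At the corresponding points of the manifolds we
count the deck transformations that cross a cut of this orbit. The
count embeds the short deck transformations additively in $\mathbb Z$,
and Key Lemma \ref{key} follows.

Section 1 sets up the limit of the local covers. Section 2 derives
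Theorem A from Proposition \ref{main}, which describes this limit. The
corollaries are treated in Section 3, and Proposition \ref{main} is
proved in Section 4.

\section{Preliminaries}

The following notation is used throughout.

\smallskip
\noindent $|xy|$: the distance between $x$ and $y$\\
$B(x,r)$, $\bar B(x,r)$: the open and the closed ball\\
$[xy]$: a minimal geodesic joining $x$ and $y$\\
$\Sigma_x$: the space of directions at $x$\\
Alexandrov domain: a locally compact, locally geodesic metric space of
constant finite dimension which locally has curvature $\ge1$; it need
not be complete or connected
\smallskip

Our references for Alexandrov geometry are \cite{BGP} and \cite{Pet2}.
We recall that geodesics do not branch, and that a lower curvature
bound passes to the image of a local submetry, that is, of a map taking
small balls onto balls of the same radius.

\subsection{Concave functions and Synge's argument}

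Let $(Y_i,y_i)$ be Riemannian $n$-manifolds with $\sec\ge1$ such that
the balls $\bar B(y_i,R)$ are compact and have volume bounded away from
zero. Suppose that $B(y_i,R)$ converges to $Y=B(y,R)$. The next lemma
is due to Perelman and Kapovitch; both assertions are local.

\begin{lemma}[{\cite{Ka1}, \cite[Section 7]{Pet2}}]\label{concave}
$Y$ is an Alexandrov domain and a topological $n$-manifold. For some
$R'>0$ there are $(-1)$-concave functions $h_i$ on $B(y_i,R')$ which
converge uniformly to a $(-1)$-concave function $h$ on $B(y,R')$ with
its only maximum at $y$.
\end{lemma}

\begin{lemma}\label{fixed}
For every $\delta\in(0,R)$ there is $\eta>0$ with the following
property. If a compact group $H$ acts by distance preserving maps on an
open subset of $Y$ containing $B(y,\delta)$, and
$Hy\subset \bar B(y,\eta)$, then $H$ fixes a point of $B(y,\delta)$.
The same holds for $(Y_i,y_i)$ when $i$ is large.
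\end{lemma}

\begin{proof}
Put $d=\min\{\delta,R'\}/10$. Choose $\eta<d$ so that the minimum of
$h$ on $\bar B(y,\eta)$ exceeds its maximum on
$\bar B(y,6d)\setminus B(y,d)$. The function $f=\min_{g\in H}h\circ g$
is $(-1)$-concave on $\bar B(y,5d)$. If $f(w)\ge f(y)$, then
$Hw\subset B(y,d)$. Hence $f$ has a unique maximum point, which lies in
$B(y,d)$ and is fixed by $H$. For $Y_i$ use $h_i$ in place of $h$.
\end{proof}

We also need the local form of Petrunin's generalization of Synge's
theorem.

\begin{theorem}[{\cite[Section 2]{Pet1}}]\label{synge}
Let $A$ be an oriented Alexandrov domain without boundary, of even
dimension at least two. Let $f$ be an orientation preserving isometry
from an open set $O\subset A$ onto an open subset of $A$. If
$f(a)\ne a$ and $O$ contains a minimal geodesic $[a\,f(a)]$, then
$|b\,f(b)|<|a\,f(a)|$ for some $b\in O$.
\end{theorem}

In \cite{Pet1} this is formulated as a fixed point theorem for compact
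$A$. Compactness is used there to find a point $a$ of least
displacement, and the rest of the proof takes place near $[a\,f(a)]$.
Namely, this segment and its image form a geodesic. Parallel transport
along it, followed by the differential of $f^{-1}$, is an orientation
preserving isometry of the space of normal directions. That space is
compact and even-dimensional with curvature $\ge1$, so some direction
is fixed. The second variation formula shows that the displacement
decreases in that direction.

\subsection{Comparing local covers}

Let $M\in\M(n,\rho,v)$. By volume comparison, the ball $B(z,\rho/4)$
has volume at least $c(n,\rho,v)>0$ for every
$z\in B(\hat x,\rho/4)\subset\hat B_x$. A map between subsets of local
covers is said to be \emph{over $M$} if it commutes with the
projections to $M$.

\begin{lemma}\label{overlap}
There is $r=r(n,\rho,v)\in(0,\rho/30)$ with the following property. If
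$z\in B(\hat x,\rho/4)$ and $z'\in B(\hat x',\rho/4)$ project to the
same point of $M$, then there is a unique Riemannian isometry
$B(z,3r)\to B(z',3r)$ over $M$ taking $z$ to $z'$. It preserves
distances on $B(z,r)$.
\end{lemma}

\begin{proof}
We claim that, for a suitable $r$, the ball $B(z,3r)$ always lies in a
simply connected open set $W\subset B(z,\rho/10)$. Otherwise take
counterexamples $z_i$ with $r_i\to0$, and apply Lemma \ref{concave} to
a convergent subsequence. For $c$ slightly less than $\max h$, the
components of $\{h_i>c\}$ containing $z_i$ are convex, lie in
$B(z_i,\rho/10)$, and contain balls of a fixed radius about $z_i$. The
gradient flow of $h_i$ contracts them, a contradiction.

The projection of $W$ to $M$ has image in $B(x',\rho)$. So it lifts to
a local isometry $W\to\hat B_{x'}$ taking $z$ to $z'$, and this lift
maps $B(z,3r)$ into $B(z',3r)$. There is a similar map in the other
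direction. By uniqueness of lifts the two are mutually inverse, and
unique.
\end{proof}

For $x=x'$ this isometry is the restriction of an element of
$\Gamma_x$.

\subsection{The limit of the local covers}\label{limit}

The construction below is a lower curvature bound version of the limit
pseudogroups of Fukaya and Lott (\cite{Fu}, \cite{Lo}).

Let $M_i\in\M(n,\rho,v)$. We pass to subsequences freely, so that
$M_i$ converges to a compact space $X$. Put $s=r/100$, and choose
$s$-dense sets $\{x_i^\alpha\}\subset M_i$ indexed by a fixed finite
set. The balls $B(\hat x_i^\alpha,\rho/4)$ converge to
$n$-dimensional Alexandrov domains $D^\alpha$ with centers $o^\alpha$.
The projections converge to a map $p:\bigsqcup D^\alpha\to X$. Set
\[
U^\alpha=B(o^\alpha,2s),\qquad U=\bigsqcup_\alpha U^\alpha,\qquad
K=\bigsqcup_\alpha\bar B(o^\alpha,s),
\]
and define $U_i^\alpha$ and $U_i$ in the same way. Then $p(K)=X$.

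Let $\T_i^{\alpha\beta}$ be the set of distance preserving maps
$g:\bar B(\hat x_i^\alpha,50s)\to\hat B_{x_i^\beta}$ over $M_i$ with
$|g(\hat x_i^\alpha)\,\hat x_i^\beta|\le10s$. If
$z\in B(\hat x_i^\alpha,5s)$ and $z'\in B(\hat x_i^\beta,5s)$ have the
same projection, then by Lemma \ref{overlap} exactly one
$g\in\T_i^{\alpha\beta}$ takes $z$ to $z'$. We may assume that
$\T_i^{\alpha\beta}$ converges in the Hausdorff sense to a compact set
$\T^{\alpha\beta}$ of distance preserving maps
$\bar B(o^\alpha,50s)\to D^\beta$. We call these maps
\emph{transitions}. They have the following properties.

\begin{itemize}
\item Two transitions which agree on a nonempty open set are equal,
since geodesics do not branch.
\item The inverse of a transition extends to a transition. If
$g\in\T^{\alpha\beta}$, $g'\in\T^{\beta\gamma}$ and
$|g'g(o^\alpha)\,o^\gamma|<10s$, then so does $g'g$. This follows from
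Lemma \ref{overlap}, and products and inverses are understood in this
sense.
\item Points $z,z'\in U$ satisfy $p(z)=p(z')$ if and only if a
transition takes $z$ to $z'$. Indeed, if $p(z)=p(z')$, then by lifting
short geodesics we find $z_i\to z$ and $z_i'\to z'$ with equal
projections.
\end{itemize}

Thus a neighborhood $L^\alpha$ of the identity in $\T^{\alpha\alpha}$
is a locally compact local group. The first half of the next proof is
modeled on \cite{FY}.

\begin{lemma}\label{lie}
$L^\alpha$ is locally isomorphic to a Lie group, and its Lie algebra
$\g^\alpha$ is nilpotent.
\end{lemma}

\begin{proof}
A locally compact local group is locally isomorphic to a topological
group (\cite{DG}). By the Gleason--Yamabe theorem it therefore suffices
to exclude small subgroups. Choose a regular point $q\in U^\alpha$ and
an $(n,\delta)$-strainer $(a_j,b_j)$ at $q$, with $\delta$ small and
all its points close to $q$. Let $H$ be a compact subgroup sufficiently
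close to the identity. By Lemma \ref{fixed}, it fixes points $q',a_j'$
so close to $q,a_j$ that $(a_j',b_j)$ is an $(n,2\delta)$-strainer at
$q'$. The distance functions from the $a_j'$ are $H$-invariant, and
they are coordinates near $q'$ (\cite{BGP}). So $H$ acts trivially
near $q'$, and $H=\{\id\}$.

By the generalized Margulis lemma (\cite{KPT}, \cite[Theorem 1]{KW}),
there are $\varepsilon_0(n)>0$ and an integer $C_0(n)$ such that
$\Gamma_x(\varepsilon_0\rho)$ has a subgroup of index at most $C_0$
which is nilpotent of class at most $n$. With $m=C_0!$, this group
satisfies the law $[g_0^m,[g_1^m,\dots,[g_{n-1}^m,g_n^m]\dots]]=1$. The
law passes to the limit near the identity of $L^\alpha$. Elements near
the identity are $m$-th powers of such elements, so $\g^\alpha$ is
nilpotent.
\end{proof}

Conjugation by $g\in\T^{\alpha\beta}$ induces an isomorphism
$\Ad_g:\g^\alpha\to\g^\beta$, which is continuous and multiplicative in
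$g$. As $X$ is connected, all the $\g^\alpha$ are isomorphic. For
$z\in U^\alpha$ put
\[
L_z=\{g\in\T^{\alpha\alpha}\mid gz=z\}.
\]
Its elements move $o^\alpha$ by at most $4s$. So $L_z$ is a compact Lie
group, and we denote its Lie algebra by $\g_z\subset\g^\alpha$.

\begin{lemma}\label{orbit}
Let $z\in U^\alpha$, and let $V$ be a neighborhood of the identity in
$L^\alpha$. Every $g\in\T^{\alpha\alpha}$ with $|z\,gz|$ small enough
belongs to $VL_z$.
\end{lemma}

\begin{proof}
If $g_jz\to z$, then a subsequence of $g_j$ converges to some
$k\in L_z$, and $g_jk^{-1}\to\id$.
\end{proof}

\section{Proof of Theorem A}

What we need to know about the limit in Section \ref{limit} is
contained in the next statement, which will be proved in Section 4.

\begin{proposition}\label{main}
The Lie algebras $\g^\alpha$ are abelian. Moreover, there are $\alpha$
and $y\in U^\alpha$ such that $\g_y=\g^\alpha$ if $n$ is even, and
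$\dim\g^\alpha/\g_y\le1$ if $n$ is odd.
\end{proposition}

\subsection{Proof of Key Lemma \ref{key}}

Suppose the lemma is false. Then there are $M_i\in\M(n,\rho,v)$ such
that $\Gamma_x(1/i)$ is noncyclic (nontrivial, if $n$ is even) for
every $x\in M_i$. Form the limit as in Section \ref{limit}, and take
$y\in U^\alpha$ from Proposition \ref{main}. Choose $y_i\to y$, let
$x_i\in M_i$ be the projection of $y_i$, and write
$\Gamma_i=\Gamma_{x_i}$ and $\g=\g^\alpha$. We will contradict the
choice of $M_i$ by finding a fixed $\varepsilon>0$ such that
$\Gamma_{x_i}(\varepsilon)$ is cyclic (trivial, if $n$ is even) for all
large $i$.

Lemma \ref{overlap} identifies $B(\hat x_i,3r)$ with $B(y_i,3r)$. The
elements of $\Gamma_i$ moving $\hat x_i$ by at most $s$ then correspond
to the elements of $\T_i^{\alpha\alpha}$ moving $y_i$ by at most $s$,
compatibly with products. So we can speak of their convergence to
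transitions. Since $\Gamma_i$ acts freely and discretely, Lemma
\ref{fixed} gives:

\smallskip
\noindent$(*)$ \emph{If $H_i\subset\Gamma_i$ are subgroups with
$\diam(H_i\hat x_i)\to0$, then $H_i=\{1\}$ for large $i$.}
\smallskip

\emph{Case 1: $\g_y=\g$.} By Lemma \ref{orbit}, there is
$\varepsilon\in(0,s)$ such that every transition moving $y$ by at most
$\varepsilon$ fixes $y$. So the elements of $\Gamma_i$ moving
$\hat x_i$ by at most $\varepsilon$ move it by $o(1)$. For large $i$
they form a subgroup, which is trivial by $(*)$. This finishes the
proof for even $n$.

\smallskip
\emph{Case 2: $\dim\g/\g_y=1$.} Choose $\xi\in\g\setminus\g_y$ and put
$c(t)=\exp(t\xi)y$. The compact group $L_y$ acts on the line $\g/\g_y$
by a sign $\sigma$. Since $\g$ is abelian, there is $T>0$ such that $c$
is injective on $[-2T,2T]$ and
\[
k\,c(t)=c(\sigma(k)t)\qquad\text{for }k\in L_y,\ |t|\le T.
\]
By Lemma \ref{orbit}, there is $\varepsilon_1\in(0,s)$ such that each
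element of the compact set
$P=\{g\in\T^{\alpha\alpha}\mid |y\,gy|\le\varepsilon_1\}$ has a unique
expression $g=\exp(t\xi)k$ with $|t|\le T$ and $k\in L_y$. The
functions $t(g)=t$ and $\sigma(g)=\sigma(k)$ are continuous on $P$, and
$t(gg')=t(g)+\sigma(g)t(g')$ whenever $g,g',gg'\in P$.

Let $E_i$ be the finite set of elements of $\Gamma_i$ moving $\hat x_i$
by at most $\varepsilon_1$. Define $t$ and $\sigma$ on $E_i$ by
evaluating them at a nearby element of $P$, with $t(1)=0$. By
compactness there are $\eta_i\to0$ such that
\begin{equation}\tag{2.1}\label{quasi}
|t(\gamma\delta)-t(\gamma)-\sigma(\gamma)t(\delta)|\le\eta_i
\qquad\text{if }\gamma,\delta,\gamma\delta\in E_i.
\end{equation}
Write $S(b)=\{\gamma\in E_i\mid |t(\gamma)|\le b\}$. Fix
$a\in(0,T/20)$ so that $|y\,c(t)|<\varepsilon_1/3$ for $|t|\le20a$. For
large $i$, any product of two elements of $S(20a)$ lies in $E_i$.
Also, there is a fixed $\varepsilon>0$ such that $S(a)$ contains all
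elements moving $\hat x_i$ by at most $\varepsilon$. It remains to show
that $S(a)$ lies in a cyclic group. From now on $i$ is large and
$\eta=\eta_i<a/100$.

\smallskip
\emph{Step 1: $\sigma\equiv1$.} Otherwise choose $\gamma=\gamma_i$
converging to some $k\in L_y$ with $\sigma(k)=-1$. Then
$\sigma(\gamma)=-1$ and $t(\gamma)\to0$. If $\gamma^j\in S(a)$, apply
\eqref{quasi} to both $\gamma\cdot\gamma^j$ and $\gamma^j\cdot\gamma$,
and add. The terms $t(\gamma^j)$ cancel, and we get
$|t(\gamma^{j+1})|\le|t(\gamma)|+\eta$. By induction this holds for all
$j\ge0$. So $\gamma$ has finite order, and the orbit of $\hat x_i$
under $\langle\gamma\rangle$ has diameter $o(1)$. By $(*)$ we have
$\gamma=1$, contradicting $k\ne\id$.

\smallskip
\emph{Step 2: an exactly additive function.} We use a local version of
the familiar construction of a homomorphism from a two-ended group to
$\mathbb Z$. Let $\chi(\delta)=1$ if $t(\delta)\ge0$, and
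$\chi(\delta)=0$ otherwise. For $\gamma\in S(5a)$ set
\[
F(\gamma)=\sum_{\delta\in S(10a)}
\bigl(\chi(\gamma\delta)-\chi(\delta)\bigr)\in\mathbb Z.
\]
By \eqref{quasi}, only the terms with
$|t(\delta)|\le|t(\gamma)|+\eta$ can be nonzero. Hence for
$\gamma,\gamma'\in S(2a)$,
\[
F(\gamma\gamma')=
\sum_{\delta\in S(5a)}
\bigl(\chi(\gamma\gamma'\delta)-\chi(\gamma'\delta)\bigr)
+\sum_{\delta\in S(5a)}\bigl(\chi(\gamma'\delta)-\chi(\delta)\bigr).
\]
Since $S(2a+\eta)\subset\gamma'S(5a)\subset S(10a)$, the first sum
equals $F(\gamma)$. Therefore
\begin{equation}\tag{2.2}\label{add}
F(\gamma\gamma')=F(\gamma)+F(\gamma')
\qquad\text{for }\gamma,\gamma'\in S(2a).
\end{equation}
If $t(\gamma)>\eta$, then all terms of $F(\gamma)$ are nonnegative, and
the term $\delta=\gamma^{-1}$ equals $1$. If $t(\gamma)<-\eta$, then
all terms are nonpositive, and the term $\delta=1$ equals $-1$. Thus
\begin{equation}\tag{2.3}\label{sign}
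F(\gamma)\le0\ \Rightarrow\ t(\gamma)\le\eta,\qquad
F(\gamma)\ge0\ \Rightarrow\ t(\gamma)\ge-\eta.
\end{equation}
By \eqref{add} and \eqref{sign}, the finite set
$\{\gamma\in S(2a)\mid F(\gamma)=0\}$ lies in $S(\eta)$ and is closed
under products. It is therefore a subgroup, and by $(*)$ it is trivial.

\smallskip
\emph{Step 3: division with remainder.} We may assume $S(a)\ne\{1\}$.
Then $F$ takes positive values on $S(3a/2)$. Let $g\in S(3a/2)$ realize
the least of them. Given an element of $S(a)$, let $\gamma$ be either
this element or its inverse, chosen so that $F(\gamma)\ge0$. Put
\[
J=\{\delta\in S(2a)\mid 0\le F(\delta)\le F(\gamma)\}.
\]
For $\delta\in J$ we have $F(\delta\gamma^{-1})\le0$. So \eqref{sign}
and \eqref{quasi} give $-\eta\le t(\delta)\le t(\gamma)+2\eta$, and in
particular $J\subset S(3a/2)$.

Let $\delta\in J$ with $F(\delta)>0$. Both $t(\delta)$ and $t(g)$ lie
in $[-\eta,3a/2]$, so $g^{-1}\delta\in S(2a)$. By \eqref{add} and the
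choice of $g$,
\[
0\le F(g^{-1}\delta)=F(\delta)-F(g)<F(\delta),
\]
so $g^{-1}\delta\in J$. Starting from $\gamma\in J$, we reach an
element $g^{-j}\gamma\in J$ on which $F$ vanishes. By Step 2,
$\gamma=g^j$. Hence $\Gamma_{x_i}(\varepsilon)\subset\langle g\rangle$,
which is the required contradiction. \qed

\subsection{From the local group to the fundamental group}

\begin{proof}[Proof of Theorem A]
Take $x$ and $\varepsilon$ from Key Lemma \ref{key}. Let
$(\tilde M,\tilde x)$ be the universal cover of $(M,x)$. The image $H$
of $\Gamma_x(\varepsilon)$ in $\pi_1(M,x)$ is cyclic. It contains every
element moving $\tilde x$ by at most $\varepsilon$, since such an
element is represented by a loop of length at most $\varepsilon<\rho$.
So if $g$ and $g'$ lie in different left cosets of $H$, then
$|g\tilde x\ g'\tilde x|>\varepsilon$. By the Bishop--Gromov inequality
in $\tilde M$,
\[
[\pi_1(M):H]\le\frac{\vol(S^n)}{V_n(\varepsilon/2)},
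\]
where $V_n(t)$ is the volume of a ball of radius $t$ in the unit sphere
$S^n$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{even}]
At the point $x$ of Key Lemma \ref{key} the group
$\Gamma_x(\varepsilon)$ is trivial. So $B(\hat x,\varepsilon/2)$
projects injectively to $M$, and
$\vol(M)\ge v\,V_n(\varepsilon/2)/V_n(\rho)$. Since $\diam(M)\le\pi$,
finiteness follows from Perelman's stability theorem (\cite{Ka2}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{odd}]
Let $M_i\to X$, and let $k=\dim\g^\alpha$. For $y$ as in Proposition
\ref{main}, the identity component of $L_y$ is a torus of dimension at
least $k-1$. It acts effectively and isometrically on $\Sigma_y$. A
torus acting in this way on an $m$-dimensional Alexandrov space of
curvature $\ge1$ has dimension at most $\lfloor(m+1)/2\rfloor$
(\cite{HS}). With $m=n-1$ we get $k\le(n+1)/2$.

By Lemma \ref{orbit}, the fibers of $p:K\to X$ have topological
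dimension at most $k$. Hurewicz's theorem on maps that lower dimension
gives $n=\dim K\le\dim X+k$.
\end{proof}

The bound is attained by lens spaces: take cyclic groups acting freely
on $S^{2m-1}$ which become dense in the maximal torus $T^m$.

\section{Structure of the Local Flows}

In this section we prove Proposition \ref{main}. The notation is that
of Section \ref{limit}.

\subsection{Commutativity}

For smooth Riemannian foliations, commutativity of the structure
algebra is usually deduced from simple connectedness (\cite{Mo}). Here
we deduce it from the curvature bound.

\begin{lemma}\label{abelian}
Each $\g^\alpha$ is abelian.
\end{lemma}

\begin{proof}
Consider the pairs $(z,e)$, where $z\in U^\alpha$ and $e$ is a basis of
$\g^\alpha$. We call $U^\alpha\times\{e\}$ a sheet. A jump replaces
$(z,e)$ by $(gz,\Ad_ge)$, where $g$ is a transition with $gz\in U$. A
chain is a finite concatenation of jumps and of rectifiable paths in
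sheets, and its length is the total length of these paths.

Fix $(z_0,e_0)$ with $z_0\in K\cap U^\alpha$. On the set of pairs which
can be reached from it by chains, the infimum of the lengths of chains
is a pseudometric. Let $Z$ be the associated length space, and write
$[z,e]$ for its points. Each of them has a representative with
$z\in K$.

A chain of length less than $s/2$ which starts within $s/2$ of $K$ can
be pulled back to its first sheet by the inverses of its jumps. So it
can be replaced by one path of the same length followed by one jump.
This has two consequences. First, near $K$ each sheet maps to $Z$ by a
submetry on balls of radius $s/4$. Hence $Z$ is complete, has finite
dimension, and locally has curvature $\ge1$. Second, for $w,w'$ near
$z_0$,
\begin{equation}\tag{4.1}\label{dist}
\bigl|[w,e_0]\,[w',e_0]\bigr|
=\min\{|w\ gw'|\mid g\in\T^{\alpha\alpha},\ \Ad_g=\id\}.
\end{equation}

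Suppose $\g^\alpha$ is not abelian. Its center then has codimension at
least two, so some plane $\Pi\subset\g^\alpha$ meets the center
trivially. We claim that the continuous map
$\xi\mapsto[\exp(\xi)z_0,e_0]$ is injective near $0\in\Pi$. If $\xi$
and $\xi'$ have the same image, then by \eqref{dist} there is $g$ with
$\Ad_g=\id$ and $\exp(-\xi)\,g\exp(\xi')\in L_{z_0}$. So
$e^{-\ad\xi}e^{\ad\xi'}$ belongs to the compact group $\Ad(L_{z_0})$.
It is unipotent by Lemma \ref{lie}, so it is the identity. Thus
$\ad\xi=\ad\xi'$, and $\xi=\xi'$.

Therefore $\dim Z\ge2$. By the globalization theorem and the
Bonnet--Myers theorem for Alexandrov spaces (\cite{BGP}),
$\diam Z\le\pi$.

Take a small $\xi\in\Pi\setminus\{0\}$. A path from $z_0$ to
$\exp(-\xi)z_0$, followed by the jump $\exp(\xi)$, leads from $(z_0,e)$
to $(z_0,e^{\ad\xi}e)$. So for every $j\ge1$ the pair
$(z_0,e^{j\ad\xi}e_0)$ represents a point of $Z$, and it is joined to
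$(z_0,e_0)$ by a chain of length less than $4$. Cut this chain into at
most $8/s+1$ pieces of length less than $s/2$. Insert jumps so that
each piece starts in $K$, and replace each piece by one path and one
jump. We see that $e^{j\ad\xi}$ is a product of at most $8/s+1$ maps
$\Ad_g$. These maps form a compact family, so $e^{j\ad\xi}$ is bounded
in $j$. But it is a nonconstant polynomial in $j$, a contradiction.
\end{proof}

\subsection{Monodromy and isotropy}

Fix an index $\alpha_0$ and put $\g=\g^{\alpha_0}$. Let $I^\alpha$ be
the set of isomorphisms $\g\to\g^\alpha$ of the form
$\Ad_{g_l}\circ\dots\circ\Ad_{g_1}$, where
$g_j\in\T^{\alpha_{j-1}\alpha_j}$, $\alpha_l=\alpha$, and each $g_j$
takes some point of $U$ into $U$.

\begin{lemma}\label{monodromy}
The sets $I^\alpha$ are finite.
\end{lemma}

\begin{proof}
By Lemma \ref{abelian}, $g\mapsto\Ad_g$ is locally constant on the
compact sets $\T^{\alpha\beta}$. So it takes finitely many values. For
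large $i$ and $g\in\T_i^{\alpha\beta}$, we can define $A(g)$ as the
common value of $\Ad$ on the transitions close to $g$. If $i$ is large,
then $A(g'g)=A(g')A(g)$ whenever $z$, $gz$ and $g'gz$ lie in $U_i$ for
some $z$. Otherwise a limit of counterexamples would violate the
multiplicativity of $\Ad$.

The projection $U_i\to M_i$ is a surjective local diffeomorphism. So
the identifications $(z,\xi)\sim(gz,A(g)\xi)$ turn
$\bigsqcup U_i^\alpha\times\g^\alpha$ into a flat vector bundle over
$M_i$. Its holonomy group is finite, because $\pi_1(M_i)$ is finite.

Fix $i$ so large that each of the finitely many maps $\Ad_{g_j}$
allowed in the definition of $I^\alpha$ equals $A(g)$ for some $g$
taking a point of $U_i$ into $U_i$. The sets $U_i^\alpha$ are
connected. Hence every element of $I^\alpha$ is a parallel transport in
this bundle along a path from $x_i^{\alpha_0}$ to $x_i^\alpha$, and
there are only finitely many of these.
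\end{proof}

Let $\tilde U=\bigsqcup_\alpha U^\alpha\times I^\alpha$, and let
$\tilde K\subset\tilde U$ be the preimage of $K$. By Lemma
\ref{monodromy}, $\tilde K$ is compact. Transitions act on $\tilde U$
by $(z,\iota)\mapsto(gz,\Ad_g\circ\iota)$, and they can move any point
into $\tilde K$. Each $\xi\in\g$ defines a local isometric flow
\[
\Phi^\xi_t(z,\iota)=(\exp(t\,\iota\xi)z,\iota)
\]
on $\tilde U$. These flows commute with each other and with the
transitions. For $u=(z,\iota)$ put $\g_u=\iota^{-1}(\g_z)$. This is
the space of all $\xi$ for which $u$ is a stationary point of
$\Phi^\xi$.

\begin{lemma}\label{countable}
Only countably many subspaces of $\g$ occur as $\g_u$.
\end{lemma}

\begin{proof}
It suffices to treat the spaces $\g_z$ with $z\in U^\alpha$, for one
$\alpha$. The identity component of $L_z$ is a torus. So $\g_z$ is
spanned by the kernel of the exponential map $\exp_z$ of $L_z$. Let
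$\Lambda\subset\g^\alpha$ be the union of these kernels over all $z$.
It is enough to show that $\Lambda$ is discrete.

Let $\exp_z\xi=\exp_{z'}\xi'=\id$, where $\theta=\xi'-\xi$ lies in a
small fixed ball about $0$. Consider the two paths
$t\mapsto\exp_{z'}(t\xi')$ and $t\mapsto\exp_z(t\xi)\exp(t\theta)$ in
$\T^{\alpha\alpha}$, for $0\le t\le1$. Both start at the identity. By
Lemma \ref{abelian}, both satisfy $b(t+\tau)=b(t)\exp(\tau\xi')$ for
small $\tau$. So they coincide. At $t=1$ we get $\exp\theta=\id$, and
hence $\theta=0$.
\end{proof}

\subsection{Stationary points}

The next lemma is a local form of Berger's theorem on zeros of Killing
fields (\cite{Be}).

\begin{lemma}\label{berger}
Let $A$ be an Alexandrov domain of even dimension at least two which is
a homology manifold, and let $\Phi$ be a local isometric flow on $A$.
Suppose there is a compact set into which each point of $A$ can be
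moved by a local isometry commuting with $\Phi$. Then $\Phi$ has a
stationary point.
\end{lemma}

\begin{proof}
Let $C_0$ be a compact neighborhood of the given compact set, and let
$C$ be a compact neighborhood of $C_0$. Finitely many of the given
local isometries suffice to move every point of $C$ into $C_0$, by a
map defined on a ball of a fixed radius about that point.

Suppose there is no stationary point. For small $\tau>0$ the function
$d(a)=|a\ \Phi_\tau a|$ is then positive on $C$, since a limit of
points with periods tending to zero is stationary. Also, $d\to0$
uniformly on $C$ as $\tau\to0$. So for small $\tau$ the finitely many
local isometries preserve $d$, and the minimum of $d$ over $C$ is
attained at a point $a\in C_0$.

As a homology manifold, $A$ has no boundary and is locally orientable.
By compactness there is $\delta>0$, independent of $\tau$, such that
$B(a,2\delta)$ is orientable and contained in $C$. For small $\tau$,
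the maps $\Phi_t$ with $0\le t\le\tau$ form an isotopy of $B(a,\delta)$
inside $B(a,2\delta)$. So $\Phi_\tau$ preserves orientation, and
$[a\ \Phi_\tau a]\subset B(a,\delta)$. Theorem \ref{synge} now
contradicts the minimality of $d(a)$.
\end{proof}

In odd dimensions we divide out one flow and apply Lemma \ref{berger}
to another. For torus actions on compact spaces the corresponding
statement is known: see \cite{Su} and \cite{GSe} for manifolds, and
\cite{HS} for Alexandrov spaces.

\begin{proof}[Proof of Proposition \ref{main}]
The first assertion is Lemma \ref{abelian}.

Let $n$ be even, and suppose that $\g_u\ne\g$ for all $u\in\tilde U$.
By Lemma \ref{countable}, some $\xi\in\g$ lies in no $\g_u$. Then
$\Phi^\xi$ has no stationary point on $\tilde U$, which is a
topological manifold by Lemma \ref{concave}. This contradicts Lemma
\ref{berger}.

Let $n$ be odd, and suppose that every $\g_u$ has codimension at least
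two. By Lemma \ref{countable} and Baire's theorem, some plane in $\g$
meets every $\g_u$ trivially. Let $\xi,\zeta$ be a basis of this plane.

We form local quotients by $\Phi^\xi$. Given $u\in\tilde U$, choose a
small $t_0>0$ such that $\Phi^\xi_tu\ne u$ for $0<|t|\le4t_0$. Then
choose $\delta>0$ so small that
\[
|w\ \Phi_t^\xi w'|>10\delta\qquad
\text{for }w,w'\in B(u,2\delta),\ t_0\le|t|\le4t_0.
\]
In particular no point of $B(u,2\delta)$ has a period in $(0,t_0]$. The
expression $\min_{|t|\le t_0}|w\ \Phi^\xi_tw'|$ does not change if the
minimum is taken over $|t|\le4t_0$. So it is a pseudometric on
$B(u,\delta)$. Let $Q_u$ be the associated metric space. The projection
$B(u,\delta)\to Q_u$ is a local submetry, so $Q_u$ is an Alexandrov
domain.

A continuous flow on a metric space has a flow box near each
nonstationary point (Whitney--Bebutov, see \cite[Chapter V]{NS}). Small
sections of such boxes project homeomorphically onto open subsets of
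$Q_u$. Hence $Q_u\times\mathbb R$ is a topological $n$-manifold, and
$Q_u$ is a homology manifold of the even dimension $n-1$.

The flow $\Phi^\zeta$ descends to a local isometric flow on $Q_u$.
Suppose the class of $w$ were stationary. Then
$\Phi_\tau^\zeta w=\Phi^\xi_{t(\tau)}w$ for small $\tau$, with
$t(\tau)\to0$ as $\tau\to0$. The stabilizer of $w$ in the local group
generated by $\xi$ and $\zeta$ would be closed and nondiscrete, so it
would contain a one-parameter subgroup. This is excluded by the choice
of the plane.

Finally, cover $\tilde K$ by finitely many of the balls
$B(u,\delta/2)$, and let $A$ be the disjoint union of the corresponding
spaces $Q_u$. The transitions, including the identity, induce local
isometries of $A$ which commute with the flow of $\zeta$. They move
every point of $A$ into the compact image of the closed balls
$\bar B(u,\delta/2)$. By Lemma \ref{berger} the flow of $\zeta$ has a
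stationary point on $A$, a contradiction.
\end{proof}

\end{document}
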